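\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[Extremals in $H^p$ are outer]{A pointwise proof that extremals in $H^p$ are outer when $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Brevig and S{\o}vik recently proved that a nonzero bounded linear functional on the Hardy space $H^p$, where $0<p<1$, can attain its norm only at outer functions. We give a simpler proof, in which the only estimate is $(1+u)^p+(1-u)^p<2$ for real numbers $u$ with $0<\lvert u\rvert\leq1$. The same argument shows that if a nonzero function has least quasi-norm under $n$ linear constraints, then its inner factor is a Blaschke product of degree at most $n-1$.
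\end{abstract}


\maketitle

\section{Introduction}
Let $H^p$ be the Hardy space of the unit disc. We identify its elements with their boundary values on the unit circle $\mathbb{T}$, so that $\|f\|_p^p=\int_{\mathbb{T}}\lvert f\rvert^p\,dm$, where $m$ is normalized arc length. An \emph{extremal} for a bounded linear functional $L$ on $H^p$ is a solution $f$ in $H^p$ of the equations $\|f\|_p=1$ and $L(f)=\|L\|$. The purpose of this note is to simplify the proof of the following result of Brevig and S{\o}vik~\cite[Theorem~1]{BS2026}.

\begin{theorem}\label{thm:outer}
	If $0<p<1$, then every extremal for a nonzero bounded linear functional on $H^p$ is outer.
\end{theorem}

Recall that every nonzero $f$ in $H^p$ factors as $f=IF$, where $F$ is an outer (hence zero-free) function in $H^p$ and $I$ is inner, that is, bounded and analytic with $\lvert I\rvert=1$ almost everywhere on $\mathbb{T}$. The theorem asserts that $I$ is constant when $f$ is an extremal. All the background we need is in Duren~\cite[Chapter~2]{Duren1970}.

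Both the proof in~\cite{BS2026} and ours start from an idea of de Leeuw and Rudin~\cite{dLR1958}, which is to compare $f$ with $f\pm h$ for $h=(1+I^2)F/2$. Brevig and S{\o}vik estimate the sum $\|f+h\|_p+\|f-h\|_p$ by H\"older's inequality. They then need its case of equality, the fact that $F\neq0$ almost everywhere on $\mathbb{T}$, and the fact that a bounded analytic function is determined up to a constant by the real part of its boundary values.

We avoid all four of these ingredients. The factors $I$ and $F$ are unique only up to a unimodular constant, and we choose this constant so that $\mre L(h)=0$. Then \emph{each} of $f\pm h$ has quasi-norm at least $1$, so it is enough to estimate $\|f+h\|_p^p+\|f-h\|_p^p$. This is a single integral, and its integrand can be bounded pointwise.

The freedom to rotate $I$ is also used in the classical $H^1$ argument, where it serves to make $\int_{\mathbb{T}}\lvert f\rvert\mre I\,dm$ vanish (see~\cite{dLR1958} or~\cite[Section~3]{Dyakonov2026}). Our change is to spend it on the functional instead. The principle that strict concavity forbids a minimum in the middle of a segment is familiar from $\ell^p$ minimization in finite dimensions; see for instance Ge, Jiang, and Ye~\cite{GJY2011}.

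Brevig and S{\o}vik~\cite[Corollary~2~(a)]{BS2026} also deduce from their estimate that a function which is not outer fails to be an extremal by a margin independent of $L$. As a corollary of our proof, we obtain an explicit margin.

\begin{corollary}\label{cor:margin}
	Let $0<p<1$ and let $f=IF$ satisfy $\|f\|_p=1$. Then
	\[\sup_{\|L\|\leq1}\lvert L(f)\rvert^p\leq1-\frac{p(1-p)}{4}\left(1-\left\lvert\int_{\mathbb{T}}I^2\lvert f\rvert^p\,dm\right\rvert\right),\]
	and the right-hand side is less than $1$ unless $f$ is outer.
\end{corollary}

An extremal $f$ for $L\neq0$ has the least quasi-norm among all $g$ with $L(g)=L(f)$. Theorem~\ref{thm:outer} is therefore contained in the case $n=1$ of the next result, which comes from the same pointwise inequality.

\begin{theorem}\label{thm:several}
	Let $0<p<1$ and let $L_1,\ldots,L_n$ be linear functionals on $H^p$. Assume that $f\neq0$ has the least quasi-norm among all $g$ in $H^p$ with $L_j(g)=L_j(f)$ for $j=1,\ldots,n$. Then the inner factor of $f$ is a finite Blaschke product of degree at most $n-1$.
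\end{theorem}

If the functionals are the first $n$ Taylor coefficients, then this is the Carath\'eodory--Fej\'er problem, for which the conclusion goes back to Kabaila~\cite{Kabaila1960}. This case also shows that the bound is sharp: the competitors of $f(z)=z^{n-1}$ are the functions $z^{n-1}G$ with $G(0)=1$, and $\|G\|_p\geq\lvert G(0)\rvert$. The proof of Theorem~\ref{thm:several} involves a dimension count of the kind used by Dyakonov~\cite[Section~3]{Dyakonov2022} for extreme points in subspaces of $H^1$ with finitely many spectral holes.

\subsection*{AI disclosure}
This note, including its proofs, was produced by Claude, an AI model.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
	Let $f=IF$ be an extremal for $L\neq0$. For a complex number $a$, consider the $H^p$ function
	\[h=(\overline{a}+aI^2)F.\]
	The map $a\mapsto\mre L(h)$ from $\mathbb{C}$ to $\mathbb{R}$ is real-linear, so we can fix $a$ in its kernel with $\lvert a\rvert=1/2$. Then $\mre L(f\pm h)=\|L\|$, whence $\|f\pm h\|_p\geq1$.

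	Almost everywhere on $\mathbb{T}$ we have $h=uf$, where $u=2\mre(aI)$ lies in $[-1,1]$. Since $t\mapsto t^p$ is strictly concave,
	\begin{equation}\label{eq:pointwise}
		\lvert f+h\rvert^p+\lvert f-h\rvert^p=\bigl((1+u)^p+(1-u)^p\bigr)\lvert f\rvert^p\leq2\lvert f\rvert^p,
	\end{equation}
	with strict inequality wherever $h\neq0$. But the left-hand side has integral at least $2$ and the right-hand side has integral $2$. Hence $h=0$, so $I^2=-\overline{a}/a$ and $I$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:margin}]
	Let $\|L\|\leq1$. After multiplying $L$ by a unimodular constant, we may assume that $L(f)\geq0$. Choose $a$, $h$, and $u$ as above, so that $L(f)=\mre L(f\pm h)\leq\|f\pm h\|_p$. Since $\binom{p}{2k}<0$ for $k\geq1$, the binomial series gives $(1+u)^p+(1-u)^p\leq2-p(1-p)u^2$. Integrating the identity in \eqref{eq:pointwise}, we get
	\[L(f)^p\leq1-\frac{p(1-p)}{2}\int_{\mathbb{T}}u^2\lvert f\rvert^p\,dm.\]
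	The stated bound follows, because $2u^2=1+\mre(4a^2I^2)$ and $\lvert4a^2\rvert=1$. Finally, $\lvert f\rvert^p\,dm$ is a probability measure with the same null sets as $m$. The mean of the unimodular function $I^2$ with respect to it therefore has modulus less than $1$ unless $I$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
	Write $f=IF$ and suppose that the conclusion fails. Then $I$ has at least $n$ zeros, counted with multiplicity, or a nonconstant singular factor $S$. Splitting off $n-1$ Blaschke factors or $n-1$ copies of $S^{1/n}$, we can write $I=I_1\cdots I_n$ with each $I_k$ inner and nonconstant. Set $J_k=I_1\cdots I_k$. For real $a_0$ and complex $a_1,\ldots,a_n$, let
	\[u=a_0+\sum_{k=1}^n\left(a_kJ_k+\frac{\overline{a_k}}{J_k}\right)\qquad\text{and}\qquad h=uf.\]
	Then $u$ is real and bounded on $\mathbb{T}$, and $h$ is in $H^p$ since each $J_k$ divides $I$.

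	The conditions $L_1(h)=\cdots=L_n(h)=0$ form a homogeneous system of $2n$ real linear equations in $2n+1$ real unknowns. Fix a nonzero solution, scaled so that $\lvert u\rvert\leq1$ almost everywhere on $\mathbb{T}$. By assumption $\|f\pm h\|_p\geq\|f\|_p$, so \eqref{eq:pointwise} again forces $h=0$. Thus the meromorphic function $u$ vanishes identically in the disc.

	Let $\ell$ be the largest index with $a_\ell\neq0$, and note that $\ell\geq1$ since $u=0$. Multiplying the equation $u=0$ by $J_\ell$, we obtain $\overline{a_\ell}+I_\ell\psi=0$ for some $\psi$ in $H^\infty$. Hence $1/I_\ell$ is bounded in the disc, which is impossible for a nonconstant inner function.
\end{proof}

\end{document}
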